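\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
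\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Residues of $p$-adic standard $L$-functions of Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the poles of the $p$-adic standard $L$-function of an ordinary Siegel cusp form of any degree, by showing that its residue at $s=1$ equals that of the complex $L$-function it interpolates. We use this to answer a question of Liu and Rosso on cyclotomic poles in Hida families.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: the complex $L$-function}

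Let $\pi$ be a cuspidal automorphic representation of $G=\Sp_{2n}/\QQ$ such that $\pi_\infty$ is the holomorphic discrete series of weight $t=(t_1\ge\dots\ge t_n)$, with $t_n\ge n+1$. For a Dirichlet character $\phi$ and a large finite set of primes $S$, the \emph{standard $L$-function} $L^S(s,\pi\times\phi)$ is an Euler product of degree $2n+1$. The doubling method continues it meromorphically to $\CC$, and its poles record whether $\pi$ comes from an orthogonal group. At $s=1$ the statement is as follows.

\begin{theorem}[Kudla--Rallis {\cite[\S 7]{KR}}]
Suppose $L^S(s,\pi\times\phi)$ has a pole at $s=1$. Then the pole is simple, $\phi^2=1$, and $\pi$ has a non-zero theta lift to the orthogonal group of a quadratic space of dimension $2n$ and discriminant character $\phi$.
\end{theorem}

For $n=1$ this is the twisted adjoint $L$-function of a modular form, and it has a pole exactly when the form has complex multiplication by $\phi$.

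\subsection{The $p$-adic $L$-function}

Fix an odd prime $p$ and an isomorphism $\CC\cong\overline{\QQ}_p$. Choose $N$ prime to $p$ such that $\pi$ has vectors of principal level $N$ away from $p$. Let $\phi$ be a character modulo $N$, and let $S$ be the set of primes dividing $Np$. We assume that $\pi$ is ordinary in the weakest sense: the Siegel operator $U_p$ has a unit eigenvalue. This singles out a representation $\sigma$ of $\GL_n(\Qp)$ (Definition \ref{def:ord}). For a Dirichlet character $\chi$ of $p$-power conductor, put
\begin{gather*}
 \Lambda(s,\chi)=E_\infty(s)\,E_p(s,\chi)\,L^S(s,\pi\times\phi\chi),\\
 E_\infty(s)=\prod_{j=1}^n\frac{\Gamma(s+t_j-j)}{(-2\pi i)^{s+t_j-j}},\qquad
 E_p(s,\chi)=\gamma\big(s,\sigma\otimes(\phi\chi)_p,\psi_p^{-1}\big)^{-1}.
\end{gather*}
Here $\psi$ is the character of $\Ad/\QQ$ with $\psi_\infty(x)=e^{2\pi ix}$, and $\gamma$ is the Godement--Jacquet factor. These are the modified Euler factors of Coates and Perrin-Riou \cite{CPR,Coates}. Let $\cW$ be the set of continuous $p$-adic characters $\kappa$ of $\Zp^\times$ with $\kappa(-1)=(-1)^{n+1}\phi(-1)$, and write $x$ for the identity character. The $p$-adic $L$-function interpolates $\Lambda(s,\chi)$ at the points $\chi x^{-s}\in\cW$ with $n+1-t_n\le s\le 0$.

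Such functions have been constructed by Panchishkin \cite{CP} and B\"ocherer--Schmidt \cite{BS} in scalar weight, and by Liu \cite{Liu} and Liu--Rosso \cite{LR} in vector weights and in families; see also \cite{Jin}. They are built from Eisenstein series whose Fourier coefficients contain Kubota--Leopoldt $L$-functions. If $\phi^2=1$, the $p$-adic zeta function can be among these, so the result may fail to be a measure. The conjectures of Coates and Perrin-Riou allow a pole only if a twist of the motive contains a Tate motive.

For $n=1$ the matter was settled by Schmidt \cite{Schmidt} and Hida \cite[Proposition 5.2]{Hida90}. For general $n$, Liu and Rosso assume $\phi^2\ne1$ in order to avoid the pole. In the introduction of \cite{LR} they state the expectation that a Hida family has a cyclotomic pole precisely when its standard Galois representation has a trivial constituent. We know of no earlier criterion for $n\ge2$.

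By a \emph{measure} we mean an element of $\cO[[\Zp^\times]][1/p]$, where $\cO$ is the ring of integers of a finite extension of $\Qp$. Let $\delta=1-g_0[g_0]$ for a topological generator $g_0$ of $\Zp^\times$; it generates the ideal of measures vanishing at $x^{-1}$. If $\delta\cL$ is a measure, we write $\Res\cL$ for the residue at $s=1$ of the function $s\mapsto\cL(x^{-1}\langle x\rangle^{1-s})$ on $\Zp$, where $\langle\,\cdot\,\rangle$ is the projection to $1+p\Zp$.

\begin{theorem}\label{thm:main}
Let $\pi$, $\sigma$ and $\phi$ be as above.
\begin{enumerate}
\item There is a unique $\cL_p(\pi,\phi)$, vanishing outside $\cW$, such that $\delta\cL_p(\pi,\phi)$ is a measure and
\[
 \cL_p(\pi,\phi)(\chi x^{-s})=\Lambda(s,\chi)\qquad\text{for all }\chi x^{-s}\in\cW\text{ with }n+1-t_n\le s\le0 .
\]
\item If $\phi(-1)=(-1)^n$, so that $x^{-1}\in\cW$, then
\[ \Res\cL_p(\pi,\phi)=\Res_{s=1}\Lambda(s,1). \]
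\item If $\phi(-1)=(-1)^n$ and $L^S(s,\pi\times\phi)$ has a pole at $s=1$, then $\cL_p(\pi,\phi)$ has a simple pole at $x^{-1}$. In all other cases it is a measure.
\end{enumerate}
\end{theorem}

No period appears, since a constant factor is absorbed by the identification $\CC\cong\overline{\QQ}_p$. Part (1) is known in many cases, and we include its proof because the construction is needed for (2) and (3), which are the new results. For families we obtain the following; the terms are defined in \S\ref{sec:families}.

\begin{theorem}\label{thm:families}
Let $P\subset\GL_n$ be a parabolic subgroup and $\cC$ a $P$-ordinary cuspidal Hida family, with standard Galois representation $\varrho_\cC$. Suppose $\phi^2=1$ and $\phi(-1)=(-1)^n$, and let $\cL_\cC$ be a $p$-adic $L$-function for $(\cC,\phi)$.
\begin{enumerate}
\item $\cL_\cC$ has a cyclotomic pole if and only if $L^S(s,\pi_y\times\phi)$ has a pole at $s=1$ for a Zariski-dense set of classical points $y$.
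\item If $\cL_\cC$ has a pole, then $\varrho_\cC\otimes\phi$ contains the trivial representation.
\item If $P$ is a Borel subgroup, there is a pole if and only if $\phi$ is an isobaric summand of the transfer of $\pi_y$ to $\GL_{2n+1}$ for a Zariski-dense set of classical $y$ of regular weight.
\item The converse of \textup{(2)} is false for $n=2$ and $P=\GL_2$.
\end{enumerate}
\end{theorem}

Thus one direction of the expectation of Liu and Rosso always holds, while the other fails and has to be replaced by (1). Parts (2) and (3) use Arthur's classification \cite{Arthur}, as does the existence of $\varrho_\cC$. Theorem \ref{thm:main} does not.

The point $s=1$ lies outside the range of interpolation. It corresponds to the Siegel Eisenstein series of degree $2n$ and weight $n$, where both the $p$-adic family and the real-analytic series can have a pole. We compare the two residues coefficient by coefficient, and show that the linear form which extracts the $L$-value is $p$-adically continuous in the coefficients. The technique of matching a $p$-adic Eisenstein residue with a complex one is used by Loeffler and Zerbes \cite{LZ} for $\GL_2$, where both residues are constants, to detect distinguished Hilbert modular forms; see also \cite{GOR} for Yoshida lifts. In those papers an Euler factor at $p$ vanishes at the pole and has to be removed. We prove that ours does not vanish.

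Our local sections are variants of those in \cite{BS,EHLS,Liu,LR}, and our use of $U_p$ follows Panchishkin \cite{Pan}.

\section{Complex $L$-series and the doubling integral}

In any symplectic group we write $\mm(a)=\smat{a}{}{}{(a\tp)^{-1}}$, $\nn(x)=\smat1x{}1$ and $\bar\nn(y)=\smat1{}y1$. We regard a Dirichlet character $\eta$ as a Hecke character with $\eta_\ell(\ell)=\eta(\ell)$ at unramified primes. Thus $(\phi\chi)_p=\chi^{-1}$ on $\Zp^\times$.

\subsection{Siegel modular forms}

Let $(\rho_t,V)$ be the representation of $\GL_n$ of highest weight $t$, with a basis in which the entries of $\det(a)^{-t_n}\rho_t(a)$ are integral polynomials in $a$. Put $|t|=\sum t_j$. Let $\cM$ be the space of holomorphic Siegel modular forms of weight $\rho_t$ and arbitrary congruence level. It is a smooth representation of $G(\Ad_f)$. We write $\fa(T,F)\in V$ for the Fourier coefficients of $F\in\cM$. For $a\in\GL_n(\QQ)\subset\GL_n(\Ad_f)$ we have
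\begin{equation}\label{eq:levi}
 \fa(T,\mm(a)F)=\rho_t(a\tp)^{-1}\fa(a\tp Ta,F).
\end{equation}
Let $\mathsf e$ be the average over $\nn(\Sym_n\Zp)$; it deletes the coefficients whose index is not $p$-integral. Put $U_p=p^{|t|}\,\mathsf e\,\mm(p)$, with $\mm(p)\in G(\Qp)$.

\begin{definition}\label{def:ord}
An \emph{ordinary refinement} of $\pi$ is an irreducible representation $\sigma$ of $\GL_n(\Qp)$, with central character $\omega_\sigma$, together with a non-zero map $\pr:\pi_p\to\sigma$ such that
\[ \pr(\nn(x)\mm(a)v)=|\det a|^{(n+1)/2}\sigma(a)\pr(v) \]
and such that $u=p^{|t|-n(n+1)/2}\omega_\sigma(p)$ is a $p$-adic unit.
\end{definition}

If $U_p$ has a unit eigenvalue on $\mathsf e\pi_p$, the corresponding generalised eigenspace in the Jacquet module is non-zero, and any irreducible quotient of it gives an ordinary refinement. This applies in particular to all the $P$-ordinary representations of \cite{LR}.

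Given smooth linear forms $\check v_p$ on $\sigma$ and $\check v^p$ on $\pi_f^p$, let $\vartheta:\cM\to\CC$ be the Petersson projection $\cM\to\pi_f$ followed by $(\check v_p\circ\pr)\otimes\check v^p$. Then $\vartheta\circ\mathsf e=\vartheta$ and $\vartheta\circ U_p=u\vartheta$. For $m\ge1$, put $K_m=1+p^mM_n(\Zp)$. Let $\cM(m)$ be the space of forms of principal level $N$ away from $p$ which are fixed by $\nn(\Sym_n\Zp)$ and $\mm(K_m)$.

\begin{lemma}\label{lem:functional}
There are finitely many $\beta_j\in\Sym_n\ZZ_{(p)}$ and linear forms $l_j$ on $V$ such that, for each $F\in\cM(m)$,
\[ \vartheta(F)=u^{-r}\sum_j l_j\big(\fa(p^{2r}\beta_j,F)\big) \]
for all sufficiently large $r$ with $p^r\equiv1\bmod N$. In particular $|\vartheta(F)|_p\ll\sup_T|\fa(T,F)|_p$ on $\cM(m)$.
\end{lemma}

\begin{proof}
For $m'\ge m$, let $\Gamma_{m'}$ be the group of $\smat abcd\in G(\Zp)$ with $a\in K_m$ and $c\equiv0\bmod p^{m'}$. By the Iwahori factorisation, $F$ is fixed by some $\Gamma_{m'}$, and $U_p$ sends $\Gamma_{m'}$-invariants to $\Gamma_{\max(m'-2,m)}$-invariants. So for large $r$ the form $U_p^rF$ lies in the finite-dimensional space $\cM(m)^{\Gamma_m}$. On this space $\vartheta$ is a finite linear combination of Fourier coefficients with $p$-integral indices $\beta_j$. Finally $\vartheta(F)=u^{-r}\vartheta(U_p^rF)$, and \eqref{eq:levi} gives $\fa(\beta_j,U_p^rF)=\fa(p^{2r}\beta_j,F)$ when $p^r\equiv1\bmod N$.
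\end{proof}

Until \S\ref{sec:euler}, we fix $\check v_p\ne0$, and we fix $\check v^p$ non-zero on the vectors of level $N$. We take $m$ so large that $\check v_p$ is $K_m$-invariant and $\check v_p\circ\pr$ is non-zero on the vectors fixed by $\bar\nn(p^m\Sym_n\Zp)$.

\subsection{An Eisenstein series}

Let $H=\Sp_{4n}$, and let $\iota:G\times G\to H$ be the embedding which induces $(z_1,z_2)\mapsto\smat{z_1}{}{}{z_2}$ on Siegel spaces. We write $(C,D)$ for the lower half of $h\in H$. We also write
\[ T=\begin{pmatrix}T_1&R/2\\R\tp/2&T_2\end{pmatrix}\in\Sym_{2n},\qquad w=\begin{pmatrix}0&1_n\\1_n&0\end{pmatrix}. \]
Let $\eta=\phi\chi$, and let $k$ be an integer with $n\le k\le t_n$ and $\eta(-1)=(-1)^k$. Put
\[ s_k=n+1-k,\qquad \mu=\tfrac12(s+n+k),\qquad \nu=\tfrac12(s+n-k). \]
Note that $\mu=n+\frac12$ at $s=s_k$, whatever the value of $k$.

We consider sections $f=\prod_vf_v$ satisfying $f(\nn(X)\mm(A)h)=\eta(\det A)|\det A|^{s+n}f(h)$. A Schwartz function $\alpha$ on $\Sym_{2n}\QQ_\ell$ defines a local section supported where $\det C\neq0$, namely
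\[ f^\alpha(h)=\eta_\ell(\det C)^{-1}|\det C|^{-s-n}\alpha(C^{-1}D). \]
Its $T$-th Whittaker integral is $\hat\alpha(T)=\int\alpha(X)\psi_\ell(-\tr TX)\,dX$. We make the following choices.
\begin{itemize}
\item For $\ell\notin S$, $f_\ell$ is the normalised spherical section.
\item For $\ell\mid N$, $f_\ell=f^{\alpha_\ell}$, where $\alpha_\ell$ is the indicator function of $w+N\Sym_{2n}\ZZ_\ell$ divided by its volume.
\item $f_p=f^{\alpha_p}$, where $\hat\alpha_p(T)=\eta_p(\det R)$ if
\begin{equation}\label{eq:support}
 T_1\in p^{m+1}\Sym_n\Zp,\qquad R\in K_m,\qquad T_2\in p^{-m}\Sym_n\Zp,
\end{equation}
and $\hat\alpha_p(T)=0$ otherwise.
\item $f_\infty(h)=\det(iC+D)^{-k}|\det(iC+D)|^{-2\nu}$.
\end{itemize}
Then $f$ has principal level $N$ away from $p$. The section $f_p$ is fixed by $\iota(\nn(\Sym_n\Zp),1)$. It is also fixed by $\iota(\mm(a),1)$ for $a\in K_m$, since this element multiplies $\hat\alpha_p$ by $\eta_p(\det a)^{-1}$ and replaces $(T_1,R)$ by $(a\tp T_1a,a\tp R)$.

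Let $\cT$ be the set of $T\in\Sym_{2n}\QQ$ which satisfy \eqref{eq:support} and for which $NT$ is half-integral away from $p$. Let $\cT^+$ be the subset of positive definite matrices. For $T\in\cT$ we have
\[ (-1)^n\det(2T)=\det(R)\det(R\tp-4T_2R^{-1}T_1)\equiv1\pmod p. \]
So $T$ is non-singular, and the character $\chi_T$ of $\QQ(\sqrt{(-1)^n\det 2T})$ is unramified at $p$.

Define the normalising factor $\mathbf d(s)=L^S(s+n,\eta)\prod_{j=1}^nL^S(2s+2n-2j,\eta^2)$. For $\ell\notin S$ and $T$ non-singular, the Whittaker integral of $f_\ell$ vanishes unless $T$ is half-integral at $\ell$. In that case it equals
\[ \mathbf d_\ell(s)^{-1}L_\ell(s,\eta\chi_T)\,B_{T,\ell}(\eta(\ell)\ell^{-s-n}), \]
where $B_{T,\ell}$ is a polynomial over $\ZZ$, equal to $1$ for almost all $\ell$ \cite[Theorem 13.6]{Shi97}. For $T\in\cT$ we therefore put
\begin{equation}\label{eq:eT}
 e_T(s,\chi)=\varepsilon_T\,\chi(\det R)^{-1}L^S(s,\phi\chi\chi_T)\prod_{\ell\notin S}B_{T,\ell}\big(\phi\chi(\ell)\ell^{-s-n}\big),
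\end{equation}
where $\varepsilon_T=\prod_{\ell\mid N}\hat\alpha_\ell(T)$ is an $N$-th root of unity independent of $s$ and $\chi$.

Let $E(Z,s)$, for $Z=X+iY$, be the classical Eisenstein series of weight $k$ attached to $f$.

\begin{proposition}\label{prop:fourier}
There is a constant $c_n\ne0$, depending only on $n$, such that $E^*(Z,s)=c_n(-4)^{-nk}\mathbf d(s)E(Z,s)$ has the following properties.
\begin{enumerate}
\item If $k>n$, it is regular at $s=s_k$, with value
\[ E_{k,\chi}=\sum_{T\in\cT^+}e_T(s_k,\chi)\,e^{2\pi i\tr TZ}. \]
\item If $k=n$ and $\chi=1$, it has at most a simple pole at $s=1$, with residue
\[ E_{\mathrm{res}}=\sum_{T\in\cT^+}\big(\Res_{s=1}e_T(s,1)\big)\,e^{2\pi i\tr TZ}. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $f_p$ is supported on the open Bruhat cell, only that cell contributes to the Fourier expansion. Hence
\[ \mathbf d(s)E(Z,s)=\sum_{T\in\cT}e_T(s,\chi)\det(Y)^\nu\xi(Y,T;\mu,\nu)\,e^{2\pi i\tr TX}, \]
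where $\xi(Y,T;\mu,\nu)=\int\det(X+iY)^{-\mu}\det(X-iY)^{-\nu}e^{-2\pi i\tr TX}dX$. We use two facts from \cite[(1.29), Theorem 4.2, (4.34.K)]{Shi82}.
\begin{itemize}
\item If $T$ is non-singular with $q$ negative eigenvalues, then $\xi\cdot\prod_{j=0}^{q-1}\Gamma(\nu-\frac j2)$ is entire in $(\mu,\nu)$.
\item If $T>0$ and $\mu=n+\frac12$, then $\det(Y)^\nu\xi$ equals $i^{2n(\nu-\mu)}2^{-2n\nu}e^{-2\pi\tr TY}$ times a non-zero constant depending only on $n$. (The integral in (1.29) is then a Gamma integral.)
\end{itemize}
At $s=s_k$ we have $\nu=n+\frac12-k$, so the second fact gives the stated terms for $T>0$. It remains to discard the indefinite $T$.

If $q\ge2$, then $\xi$ vanishes at $s_k$, because $\Gamma(\nu-\frac12)$ has a pole there. So $T$ contributes neither to the value in (1) nor to the residue in (2).

If $q=1$, then $\eta\chi_T(-1)=(-1)^{s_k}$. In case (1) this forces $L^S(s_k,\eta\chi_T)=0$; for $\zeta^S(0)$ we use that $p\in S$. In case (2) the character $\eta\chi_T$ is odd, so its $L$-function has no pole.
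\end{proof}

\subsection{The doubling integral}

Let $\lambda=(t_1-k,\dots,t_n-k)$, so that $\rho_\lambda=\rho_t\otimes\det^{-k}$. We identify $\End V$ with $V\otimes V$ by a positive definite form for which $\rho_t(a\tp)=\rho_t(a)\tp$. Lemma \ref{lem:Q} gives an $\End V$-valued polynomial $Q_{2k}(T)$ with
\begin{equation}\label{eq:Qcong}
 Q_{2k}(T)\equiv\det(R)^{-k}\rho_t(R)\quad\text{modulo the entries of }T_1 .
\end{equation}
Let $\partial_Z$ be the matrix of derivations with $\partial_Ze^{\tr TZ}=Te^{\tr TZ}$. Let $\cD_k$ be the operator $Q_{2k}(\frac1{2\pi i}\partial_Z)$ followed by restriction to block-diagonal $Z$. As we recall in the Appendix, it is equivariant for $G\times G$ and takes weight $k$ to weight $\rho_t\boxtimes\rho_t$.

For $\beta'\in\Sym_n\QQ$ and a linear form $l'$ on $V$, let $\mathfrak c$ be the operation which takes the $\beta'$-th Fourier coefficient in $z_2$ and applies $l'$ to the second factor of $V\otimes V$. By the invariance properties of $f$, the forms $\mathfrak c\cD_kE_{k,\chi}$ and $\mathfrak c\cD_nE_{\mathrm{res}}$ lie in $\cM(m)$.

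\begin{proposition}\label{prop:doubling}
One can choose $\beta'$ and $l'$, independently of $k$ and $\chi$, such that
\[ \vartheta(\mathfrak c\cD_kE_{k,\chi})=\Lambda(s_k,\chi)\quad(k>n),\qquad
   \vartheta(\mathfrak c\cD_nE_{\mathrm{res}})=\Res_{s=1}\Lambda(s,1). \]
In the first case $\Lambda(s,\chi)$ is regular at $s_k$. In the second, which requires $\phi(-1)=(-1)^n$, it has at most a simple pole at $s=1$.
\end{proposition}

\begin{proof}
Let $\gamma_0=\smat0{-1}1w\in H(\QQ)$ and $g^\natural=wgw$. For a local or global section $f$, put
\[ Z(f)=\int_Gf(\gamma_0\iota(g,1))\,\pi(g^{-1})\,dg. \]
We use the basic identity of the doubling method \cite[Part A]{GPSR}, \cite{LaR}. For $\operatorname{Re}s\gg0$, it says that the projection to $\pi$ in the variable $g_1$ of the Eisenstein series $E(\iota(g_1,g_2^\natural);f)$ is
\[ \sum_\varphi\big(Z(f)\varphi\big)(g_1)\,\overline{\varphi(g_2)}, \]
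where $\varphi$ runs over an orthonormal basis of $\pi$. Moreover, for $\ell\notin S$ the operator $Z(f_\ell)$ is $\mathbf d_\ell(s)^{-1}L_\ell(s,\pi\times\eta)$ times the spherical projector. We compute the other local operators. Below, ``constant'' means non-zero and independent of $s$, $k$ and $\chi$.

For $g=\smat abcd$, the lower half of $\gamma_0\iota(g,1)$ is
\begin{equation}\label{eq:CD}
 C=\begin{pmatrix}a&0\\c&1\end{pmatrix},\qquad D=\begin{pmatrix}b&1\\d&0\end{pmatrix}.
\end{equation}
So for $g=\bar\nn(y)\mm(a)\nn(x)$ we have
\[ \det C=\det a,\qquad C^{-1}D=\begin{pmatrix}x&a^{-1}\\(a\tp)^{-1}&-y\end{pmatrix},\qquad dg=|\det a|^{n+1}dy\,d^\times a\,dx. \]
For $\ell\mid N$, it follows that $Z(f_\ell)$ is a constant times the projector onto the vectors of level $N$.

At $p$, the function $\alpha_p$ is a product of functions of the three blocks. The first diagonal factor has integral $1$. The second is the normalised indicator function of $p^m\Sym_n\Zp$. The off-diagonal factor $\alpha_0$ has Fourier transform $\eta_p(\det)\mathbf 1_{K_m}$ with respect to $\psi_p^{-1}$. Let $\bar{\mathsf e}$ be the average over $\bar\nn(p^m\Sym_n\Zp)$. Substituting $b=a^{-1}$, we find
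\[ \pr\circ Z(f_p)=\left(\int_{\GL_n(\Qp)}\alpha_0(b)\,\eta_p(\det b)\,|\det b|^{s+\frac{n-1}2}\sigma(b)\,d^\times b\right)\circ\pr\circ\,\bar{\mathsf e}. \]
This is a Godement--Jacquet integral for $\sigma\otimes\eta_p$. By the local functional equation \cite[Theorem 3.3]{GJ}, it equals $E_p(s,\chi)\int_{K_m}\sigma(b^{-1})\,d^\times b$. Hence $\check v_p\circ\pr\circ Z(f_p)$ is a constant times $E_p(s,\chi)$ times the non-zero linear form $\check v_p\circ\pr\circ\,\bar{\mathsf e}$.

At infinity, $\cD_k$ replaces $f_\infty$ by a $V\otimes V$-valued section. By Proposition \ref{prop:arch}, its zeta operator, multiplied by $(-4)^{-nk}$, is $z_k(s)Z_0$. Here $Z_0\ne0$ is fixed, and $z_k$ is holomorphic on a half-plane containing $s_k$, with $z_k(s_k)=E_\infty(s_k)\neq 0$.

Now project $\cD_kE^*(\,\cdot\,,s)$ to $\pi$ in the first variable and apply $\vartheta$. The result is
\[ z_k(s)\,E_p(s,\chi)\,L^S(s,\pi\times\phi\chi)\cdot\Psi(z_2), \]
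where $\Psi$ is a non-zero holomorphic cusp form independent of $s$, $k$ and $\chi$. This identity continues meromorphically in $s$. Choose $\beta'$ and $l'$ with $l'(\fa(\beta',\Psi))=1$, and take the value or the residue at $s_k$, using Proposition \ref{prop:fourier}.
\end{proof}

\section{The $p$-adic $L$-function and its residue}

\subsection{Interpolating the Fourier coefficients}

Let $\theta$ be a Dirichlet character of conductor prime to $p$. The Kubota--Leopoldt function $L_p^S(\theta)$, with the Euler factors at $S$ removed, has the following properties \cite[Chapters 5, 7, 12]{Wash}.
\begin{itemize}
\item It takes the value $L^S(-j,\theta\chi)$ at $\chi x^j$ for all $j\ge0$, and it vanishes at $\kappa$ unless $\theta\kappa(-1)=-1$.
\item We have $\delta L^S_p(\theta)\in\Zp[\theta][[\Zp^\times]]$.
\item Its residue is $\prod_{\ell\in S}(1-\ell^{-1})$ if $\theta=1$, and $0$ otherwise.
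\end{itemize}
The last property says that
\begin{equation}\label{eq:KLres}
 \Res L_p^S(\theta)=\Res_{s=1}L^S(s,\theta)\quad\text{for every }\theta .
\end{equation}

\begin{definition}
For $T\in\cT^+$, put
\[ \cE_T(\kappa)=\varepsilon_T\,\kappa(\det R)^{-1}\det(R)^{-n-1}\,L_p^S(\phi\chi_T)(\kappa)\prod_{\ell\notin S}B_{T,\ell}\big(\phi(\ell)\kappa(\ell)\ell^{-n}\big). \]
\end{definition}

\begin{proposition}\label{prop:family}
Suppose $\cO$ contains the $N$-th roots of unity and the values of $\phi$. Then $\delta\cE_T\in\cO[[\Zp^\times]]$, and $\cE_T$ vanishes outside $\cW$. Moreover,
\[ \cE_T(\chi x^{-s_k})=\det(R)^{-k}e_T(s_k,\chi)\quad(k>n),\qquad \Res\cE_T=\det(R)^{-n}\Res_{s=1}e_T(s,1). \]
\end{proposition}

\begin{proof}
Compare the definition with \eqref{eq:eT}, using $\chi_T(-1)=(-1)^n$ and \eqref{eq:KLres}.
\end{proof}

\subsection{The residue formula}

\begin{proof}[Proof of Theorem \ref{thm:main}, \textup{(1)} and \textup{(2)}]
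Take $\beta_j,l_j$ from Lemma \ref{lem:functional} and $\beta',l'$ from Proposition \ref{prop:doubling}. For $r$ with $p^r\equiv1\bmod N$, let $\cT_{j,r}$ be the finite set of $T\in\cT^+$ with $T_1=p^{2r}\beta_j$ and $T_2=\beta'$. Define
\[ \cL_r=u^{-r}\sum_j\sum_{T\in\cT_{j,r}}(l_j\otimes l')\big(\rho_t(R)\big)\,\cE_T. \]
Enlarge $\cO$ so that $u$, the $l_j$ and $l'$ are defined over $\cO[1/p]$. Since $u$ is a unit and $R\in K_m$, all the $\delta\cL_r$ lie in $p^{-B}\cO[[\Zp^\times]]$ for a single $B$. This module is compact, so a subsequence converges to an element which we write as $\delta\cL$. Evaluation at a character is continuous on this module. Hence along the subsequence $\cL_r(\kappa)\to\cL(\kappa)$ for $\kappa\ne x^{-1}$, and $\Res\cL_r\to\Res\cL$. In particular $\cL$ vanishes outside $\cW$.

Fix $\chi x^{-s_k}\in\cW$ with $n<k\le t_n$; the parity condition says exactly that $\phi\chi(-1)=(-1)^k$. By Proposition \ref{prop:doubling} and Lemma \ref{lem:functional}, for large $r$ we have
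\[ \Lambda(s_k,\chi)=u^{-r}\sum_j\sum_{T\in\cT_{j,r}}(l_j\otimes l')\big(Q_{2k}(T)\big)\,e_T(s_k,\chi). \]
By Proposition \ref{prop:family}, the numbers $e_T(s_k,\chi)$ are $p$-adically bounded independently of $T$. By \eqref{eq:Qcong} and \eqref{eq:support}, the difference $Q_{2k}(T)-\det(R)^{-k}\rho_t(R)$ has $p$-adic norm $O(p^{-2r})$, uniformly on $\cT_{j,r}$. Therefore
\[ \big|\Lambda(s_k,\chi)-\cL_r(\chi x^{-s_k})\big|_p=O(p^{-2r}), \]
and $\cL$ has the interpolation property. It is unique, since a measure is determined by its values at characters of finite order. This proves (1).

Now suppose $\phi(-1)=(-1)^n$. The same two results, applied to $E_{\mathrm{res}}$, give
\[ \Res_{s=1}\Lambda(s,1)=u^{-r}\sum_j\sum_{T\in\cT_{j,r}}(l_j\otimes l')\big(Q_{2n}(T)\big)\,\Res_{s=1}e_T(s,1) \]
for large $r$. By Proposition \ref{prop:family} we have $\Res_{s=1}e_T(s,1)=\det(R)^n\Res\cE_T$, and this is bounded independently of $T$. By \eqref{eq:Qcong} with $k=n$, the right-hand side differs from $\Res\cL_r$ by an element of norm $O(p^{-2r})$. Passing to the limit proves (2).
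\end{proof}

\subsection{The Euler factor at $s=1$}\label{sec:euler}

It remains to show that $E_p$ neither cancels a pole nor creates one.

\begin{lemma}\label{lem:euler}
The function $E_p(s,1)$ is holomorphic and non-zero at $s=1$.
\end{lemma}

\begin{proof}
We first show that the reciprocal roots of $L(s,\sigma^\vee)^{-1}$, as a polynomial in $p^{-s}$, have valuation at least $t_n-n\ge1$. By \cite[Theorem 3.3]{GJ}, $L(s,\sigma^\vee)$ is a finite sum of integrals
\[ I(s)=\int_{\GL_n(\Qp)}\Phi(b)\,\check v_p\big(\sigma(b^{-1})\pr(v_p)\big)\,|\det b|^{s+\frac{n-1}2}\,d^\times b, \]
with $\Phi$ a Schwartz function, $\check v_p\in\sigma^\vee$ and $v_p\in\pi_p$. Rescaling the argument of $\Phi$ multiplies $I(s)$ by a monomial in $p^{-s}$, so we may assume that $\Phi$ is supported in $M_n(\Zp)$.

Let $F=v_p\otimes v^p\in\pi_f$, where $v^p$ has level $N$ and $\check v^p(v^p)=1$. Form $\vartheta$ with this $\check v_p$. Take $m$ so large that $\Phi$ is bi-invariant under $K_m$ and $F$ is fixed by $\mm(K_m)$. Then
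\[ I(s)=\sum_{j\ge0}p^{-j(s+n)}\vartheta(F_j),\qquad F_j=\operatorname{vol}(K_m)\sum_b\Phi(b)\,\mathsf e\,\mm(b^{-1})F\in\cM(m), \]
where $b$ runs over the cosets $K_mb$ with $|\det b|=p^{-j}$.

Since $\GL_n(\Ad_f)=\GL_n(\QQ)\GL_n(\widehat\ZZ)$, we can write $\mm(b^{-1})F=\mm(a^{-1})F'$. Here $a\in\GL_n(\QQ)\cap\GL_n(\Zp)b$ is embedded diagonally, and $F'$ lies in the finite set $\mm(\GL_n(\widehat\ZZ))F$. Each $F'$ has $p$-adically bounded Fourier coefficients, being a linear combination of forms with algebraic integer coefficients \cite[Chapter V]{FC}. The matrix $\rho_t(a\tp)$ is divisible by $p^{jt_n}$. So \eqref{eq:levi} and Lemma \ref{lem:functional} give $|\vartheta(F_j)|_p\ll p^{-jt_n}$. Thus $I(s)$, as a power series in $X=p^{-s}$, converges for $|X|_p<p^{t_n-n}$. This proves the bound on the roots.

An unramified indecomposable summand of dimension $d$ in the Langlands parameter of $\sigma^\vee$ contributes one reciprocal root $\beta$ to $L(s,\sigma^\vee)^{-1}$. Its dual contributes $(p^{d-1}\beta)^{-1}$ to $L(s,\sigma)^{-1}$. Hence the reciprocal roots for $\sigma$ have valuation at most $-1$. As $\phi_p$ is unramified of finite order, both $L(1,\sigma\otimes\phi_p)$ and $L(0,\sigma^\vee\otimes\phi_p^{-1})$ are finite and non-zero. Up to an $\varepsilon$-factor, $E_p(1,1)$ is their quotient.
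\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(3)}]
The function $\cL_p(\pi,\phi)$ is a measure if and only if its residue is $0$. This holds if $\phi(-1)\ne(-1)^n$, since then $x^{-1}\notin\cW$. Otherwise, by (2) and Lemma \ref{lem:euler}, the residue is a non-zero multiple of $\Res_{s=1}L^S(s,\pi\times\phi)$. The complex pole is at most simple by Proposition \ref{prop:doubling}, so the result follows.
\end{proof}

\section{Hida families and symmetric powers}\label{sec:families}

\subsection{Hida families}

We use the setting of \cite{LR}. Let $\cC$ be a geometrically irreducible component of the spectrum of the $P$-ordinary cuspidal Hecke algebra of tame level $N$, with normalised coordinate ring $\mathbf I$. A \emph{classical point} $y$ is one arising from an ordinary representation $\pi_y$ as above. These points are Zariski-dense \cite{Hida02,Pilloni}. If $P$ is a Borel subgroup, so are those of \emph{regular} weight, meaning $t_1>\dots>t_n>n+1$. The traces of the $(2n+1)$-dimensional Galois representations $\varrho_y$ interpolate to the $\mathbf I$-valued trace of a semisimple representation $\varrho_\cC$.

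We restrict to the component of $\cW$ containing $x^{-1}$. A \emph{$p$-adic $L$-function for $(\cC,\phi)$} is a non-zero element $\cL_\cC$ of this component of $\delta^{-1}\mathbf I[[\Zp^\times]]\otimes_{\mathbf I}\Frac\mathbf I$ with the following property: at every classical $y$ outside a proper closed subset, it specialises to $c_y\cL_p(\pi_y,\phi)$ for some constant $c_y$. By the uniqueness in Theorem \ref{thm:main}, this is the interpolation property of \cite[Theorem 2.6.2]{LR}, with the denominator allowed for in the introduction of that paper. (Replacing $\psi$ by $\psi^{-1}$ and $i$ by $-i$ changes $E_\infty E_p$ by a sign which is constant on $\cW$.) We say that $\cL_\cC$ has a \emph{cyclotomic pole} if $\Res\cL_\cC\in\Frac\mathbf I$ is non-zero.

\begin{lemma}\label{lem:closed}
If $\varrho_y\otimes\phi$ contains the trivial representation for a Zariski-dense set of classical $y$, then so does $\varrho_\cC\otimes\phi$.
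\end{lemma}

\begin{proof}
A semisimple representation $\varrho$ in characteristic $0$ contains the trivial representation if and only if $\det\varrho(r)=0$ for all $r$ in the augmentation ideal of the integral group ring. Indeed, if there is no trivial constituent, the $\varrho(r)$ span an algebra containing the identity, so the determinant is non-zero on some integral combination of them. Now $\det\varrho(r)$ is a universal polynomial in traces. For $\varrho=\varrho_\cC\otimes\phi$ it therefore lies in $\mathbf I[1/p]$, and it vanishes on a dense set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
Since $\cL_\cC\neq0$, we have $c_y\ne0$ outside a proper closed subset. The element $\Res\cL_\cC$ specialises to $c_y\Res\cL_p(\pi_y,\phi)$. So (1) follows from Theorem \ref{thm:main}(3).

By \cite[Theorem 1.5.2]{Arthur}, $\pi_y$ has a parameter $\boxplus_j\tau_j[d_j]$, where the $\tau_j$ are self-dual unitary cuspidal representations of general linear groups, and
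\[ L^S(s,\pi_y\times\phi)=\prod_j\prod_{a=0}^{d_j-1}L^S\big(s+\tfrac{d_j-1}2-a,\ \tau_j\times\phi\big). \]
The function $L^S(s,\tau_j\times\phi)$ is entire unless $\tau_j=\phi$, when it is $\zeta^S(s)$. So a pole at $s=1$ requires $\tau_j=\phi$ and $d_j$ odd for some $j$. In that case $\varrho_y$ contains $\phi$. With (1) and Lemma \ref{lem:closed}, this proves (2).

The infinitesimal character of $\pi_y$ is $\{0,\pm(t_1-1),\dots,\pm(t_n-n)\}$. In regular weight no two of these numbers differ by $1$, so every $d_j$ is $1$. We have $L^S(1,\tau_j\times\phi)\ne0$ for $\tau_j\ne\phi$ by \cite{JS}. So there is a pole exactly when $\phi$ is one of the $\tau_j$. Specialising $\Res\cL_\cC$ at the points of regular weight now gives (3).

For (4), take $p=11$ and $\phi=1$. Let $t\ge12$ be an integer with $t\equiv2\bmod10$. The Hida family of Ramanujan's $\Delta$ contains an ordinary eigenform $f_t$ of level one and weight $2t-2$. Its Saito--Kurokawa lift \cite[\S 6]{EZ} is a cusp form of degree $2$ and scalar weight $t$. The $T(p)$-eigenvalue of the lift is $a_p(f_t)+p^{t-1}+p^{t-2}$, which is a unit. Since $T(p)^2\equiv U_p\bmod p$ on integral Fourier expansions, the representation $\pi_t$ which it generates is $\GL_2$-ordinary. Its standard $L$-function is
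\[ \zeta(s)\,L(f_t,s+t-1)\,L(f_t,s+t-2). \]
Thus its Galois representation contains the trivial representation. However, $f_t$ has root number $(-1)^{t-1}=-1$. So $L(f_t,t-1)=0$, and there is no pole at $s=1$.

For $P=\GL_2$ the Hecke algebra is finite over an Iwasawa algebra in one variable. Hence infinitely many of the $\pi_t$ lie on one component $\cC$, and they are Zariski-dense in it. By Lemma \ref{lem:closed}, $\varrho_\cC$ contains the trivial representation. By Theorem \ref{thm:main}(3), $\Res\cL_\cC$ vanishes on a dense set, so it is zero.
\end{proof}

\begin{remark}
For $P$ a Borel subgroup, the converse of (2) would follow from (3) and the conjectured irreducibility of the Galois representations attached to the $\tau_j$. We do not prove that converse here.
\end{remark}

\subsection{Symmetric powers}

The following extends the holomorphy theorem of Schmidt and Hida from the symmetric square to all even symmetric powers.

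\begin{corollary}
Let $f$ be a non-CM newform of weight at least $2$ and level prime to $p$, ordinary at $p$. For every $n\ge1$ and every $\phi$ of conductor prime to $p$, the $p$-adic $L$-function of $\Sym^{2n}f\otimes\det^{-n}\otimes\,\phi$ given by Theorem \ref{thm:main} is a measure.
\end{corollary}

\begin{proof}
Let $k_f$ be the weight of $f$. By \cite{NT}, $\Sym^{2n}f\otimes\det^{-n}$ is a self-dual cuspidal representation $\tau$ of $\GL_{2n+1}$ with trivial central character. By \cite[Theorem 1.5.2]{Arthur}, it is the transfer of a cuspidal $\pi$ which is unramified at $p$ and holomorphic of weight $t_j=j+(n+1-j)(k_f-1)$.

The representation $\pi_p$ is a summand of a unitary principal series, so it embeds in the principal series for any ordering of its Satake parameters. Let $\alpha,\beta$ be the roots of the Hecke polynomial of $f$ at $p$, with $\alpha$ a unit. The parameters $(\alpha/\beta)^j$ for $1\le j\le n$ then give an ordinary refinement. Since $L^S(s,\tau\times\phi)$ is entire, Theorem \ref{thm:main}(3) applies.
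\end{proof}

\appendix

\section{The zeta integral at infinity}

Liu \cite{LiuArch} evaluates the archimedean integrals for $k>n$, using pluriharmonic polynomials and formal degrees. We also need $k=n$. The argument below uses the same two tools, and treats all $k$ together through the fact that $2\mu=2n+1$ at $s=s_k$.

\subsection{Pluriharmonic polynomials}

Let $d\ge2n$. A polynomial in $y\in M_{d,n}$ is \emph{pluriharmonic} if it is killed by all the operators $\nabla_{ij}=\sum_r\partial^2/\partial y_{ri}\partial y_{rj}$. For the Fischer inner product, these polynomials are the orthogonal complement of the ideal generated by the entries of $y\tp y$. By \cite{KV}, their $\rho_\lambda$-isotypic part is $\rho_\lambda\otimes[\lambda]_d$, where $[\lambda]_d$ is the irreducible representation of $\mathrm O(d)$ attached to the partition $\lambda$. Let $H_\lambda$ be the product of the hook lengths of $\lambda$.

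\begin{lemma}\label{lem:Q}
There is an $\End V$-valued polynomial $Q_d(T)$, homogeneous of degree $|\lambda|$, such that:
\begin{enumerate}
\item $Q_d(ATA\tp)=\rho_\lambda(A_1)Q_d(T)\rho_\lambda(A_2\tp)$ for $A=\smat{A_1}{}{}{A_2}$;
\item $Q_d(T)\equiv\rho_\lambda(R)$ modulo the entries of $T_1$;
\item for $y=(y_1,y_2)\in M_{d,2n}$, the polynomial $Q_d(\frac12y\tp y)$ is pluriharmonic in $y_1$ and in $y_2$;
\item for $X\in\Sym_{2n}\CC$ with upper right block $X_0$,
\[ Q_d(\partial_W)\det(1-XW)^{-d/2}\big|_{W=0}=H_\lambda\dim[\lambda]_d\cdot\rho_\lambda(X_0). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Take the pluriharmonic projection of $\rho_\lambda(y_1\tp y_2)$ in the variable $y_1$. It is $\mathrm O(d)$-invariant, so it is a polynomial $Q_d$ in $T=\frac12y\tp y$, and $Q_d$ is unique since $d\ge2n$. Property (1) is clear. The difference $Q_d(T)-\rho_\lambda(R)$ lies in the ideal generated by the entries of $y_1\tp y_1$, and averaging over $\mathrm O(d)$ gives (2).

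For $a\in\GL_n$ we have
\[ \exp\tr(ay_1\tp y_2)=\sum_\lambda H_\lambda^{-1}\tr\rho_\lambda(ay_1\tp y_2). \]
The left side is the Fischer kernel of right translation by $a\tp$, which commutes with pluriharmonic projection. So projecting in $y_1$ or in $y_2$ gives the same result, which proves (3). Taking $a=1$ shows that $H_\lambda^{-1}\tr Q_d$ is the reproducing kernel of $\rho_\lambda\otimes[\lambda]_d$.

Both sides of (4) are polynomials in $X$, so we may take $X$ real and positive definite. Let the rows of $y$ be independent centred Gaussian vectors with covariance $X$. Then $\det(1-XW)^{-d/2}$ is the expectation of $\exp\tr(\frac12Wy\tp y)$. So the left side of (4) is the expectation of $Q_d(\frac12y\tp y)$, which equals
\[ \exp\Big(\tfrac12\sum_{i,j\le 2n}X_{ij}\nabla_{ij}\Big)Q_d(\tfrac12y\tp y)\Big|_{y=0}. \]
By (3) this depends only on $X_0$. By (1) and Schur's lemma it is a scalar multiple of $\rho_\lambda(X_0)$. At $X_0=1$ the operator pairs the two variables by the Fischer product. So the trace there is $H_\lambda\dim V\dim[\lambda]_d$, and this determines the scalar.
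\end{proof}

Ibukiyama's theorem \cite[Theorem 1]{Ibu} states that (1) and (3), with $d=2k\ge2n$, make $\cD_k$ intertwine the weight $k$ action of $\iota(G\times G)$ with the weight $\rho_t\boxtimes\rho_t$ action. This is an algebraic identity between finitely many holomorphic derivatives. It therefore applies to smooth functions, and also to elements of $G(\CC)\times G(\CC)$.

\subsection{The differentiated section}

For $h\in H(\RR)$, put
\[ \Phi_h(Z)=\det(Y)^\nu\det(CZ+D)^{-k}|\det(CZ+D)|^{-2\nu},\qquad X(h)=(iC+D)^{-1}(iC-D). \]
The matrix $X(h)$ is symmetric and unitary. Applying $\cD_k$ to the Eisenstein series replaces the section $f_\infty(h)=\Phi_h(i)$ by $(\cD_k\Phi_h)(i,i)$. For a homogeneous polynomial $Q$, define
\[ f^Q(h)=(4\pi)^{-\deg Q}f_\infty(h)\cdot Q(\partial_W)\det(1-X(h)W)^{-\mu}\big|_{W=0}. \]
Let $K\subset G(\RR)$ be the stabiliser of $i$, and let $\tau_0$ be the lowest $K$-type of $\pi_\infty$.

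\begin{lemma}\label{lem:section}
We have $(\cD_k\Phi_h)(i,i)=f^{Q_{2k}}(h)$. If $Q$ lies in the ideal generated by the entries of $T_1$, then for $\operatorname{Re}s\gg0$ the image of $Z(f^Q)$ is orthogonal to $\tau_0$.
\end{lemma}

\begin{proof}
The Cayley transform $Z=i(1+W)(1-W)^{-1}$ comes from $G(\CC)\times G(\CC)$, and $dZ=2i\,dW$ at $W=0$. By equivariance,
\[ (\cD_k\Phi_h)(i,i)=(-4\pi)^{-|\lambda|}Q_{2k}(\partial_W)\big[\det(1-W)^{-k}\Phi_h(Z)\big]_{W=0}. \]
With $X=X(h)$, the function in brackets is
\[ f_\infty(h)\det(1+XW)^{-\mu}\det(1+\overline{XW})^{-\nu}\det(1-W\overline W)^\nu. \]
The last two factors do not affect holomorphic derivatives at $0$. This gives the first claim.

Let $e_\pm=\binom{\pm i}{1}\in M_{4n,2n}(\CC)$. For symmetric $W$, define $\mathfrak w\in\operatorname{Lie}H(\CC)$ by $\mathfrak we_-=0$ and $\mathfrak we_+=e_-W$. These elements form the abelian algebra $\mathfrak p^+$ of raising operators. We have $f_\infty(h)=\det((C,D)e_+)^{-\mu}\det((C,D)e_-)^{-\nu}$. So the Taylor series of $f_\infty(h\exp\mathfrak w)$ in $W$ is $f_\infty(h)\det(1-XW)^{-\mu}$.

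Thus $f^Q$ is, up to a scalar, the right derivative of $f_\infty$ by the element $Q$ of $\Sym\mathfrak p^+$. The entries of $T_1$ correspond to raising operators $\mathfrak w$ of the first copy of $G$. For these we have $Z(\mathfrak wf')=\pi_\infty(\mathfrak w)Z(f')$ for any section $f'$. The image of $\pi_\infty(\mathfrak w)$ is orthogonal to $\tau_0$, which proves the second claim.
\end{proof}

\subsection{Evaluation}

\begin{proposition}\label{prop:arch}
We have $(-4)^{-nk}Z(f^{Q_{2k}})=z_k(s)Z_0$. Here $Z_0\in V\otimes V\otimes\End\tau_0$ is non-zero and independent of $k$ and $s$, the function $z_k$ is holomorphic for $\operatorname{Re}s>n-t_n$, and $z_k(s_k)=E_\infty(s_k)$.
\end{proposition}

\begin{proof}
For $g=\smat abcd\in G(\RR)$, put $\Delta(g)=\frac12(a+d+ic-ib)$. Its singular values are at least $1$. The function $\rho_t(\Delta(g))^{-1}$ is the lift to $G(\RR)$ of the reproducing kernel $\rho_t(\frac{z+i}{2i})^{-1}$. So its entries are the matrix coefficients of $\pi_\infty$ on $\tau_0$.

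We use Harish-Chandra's formula for the formal degrees of holomorphic discrete series of the universal cover \cite{HC}. For real $\nu$ with $t_n+\nu>n$, it states that
\begin{equation}\label{eq:HC}
 \int_{G(\RR)}\|\rho_t(\Delta)^{-1}\|^2\,|\det\Delta|^{-2\nu}\,dg=\frac{c'_n\dim V}{\prod_{i\le j}(t_i+t_j+2\nu-i-j)},
\end{equation}
where $\|\cdot\|$ is the Hilbert--Schmidt norm and $c_n'>0$ depends only on $n$. The scalar case shows that $|\det\Delta|^{-r}$ is integrable for $r>2n$.

Let $h=\gamma_0\iota(g,1)$. Using \eqref{eq:CD}, subtract $i$ times the first block row of $iC\pm D$ from the second. This gives
\begin{equation}\label{eq:X0}
 \det(iC+D)=\det(-2\Delta),\qquad X(h)_0=i\Delta^{-1}.
\end{equation}
By Lemma \ref{lem:Q}(1), the function $g\mapsto f^{Q_d}(h)$ transforms under $K\times K$ in the same way as $\rho_t(\Delta)^{-1}$. Since $\tau_0$ occurs only once in $\pi_\infty$, the operator $Z(f^{Q_d})$ lies on a fixed line in $V\otimes V\otimes\End\tau_0$. As $X(h)$ is unitary, the integrand defining it is $O(|\det\Delta|^{-\operatorname{Re}s-n-t_n})$, locally uniformly in $s$. So it is holomorphic for $\operatorname{Re}s>n-t_n$, and this half-plane contains $s_k$.

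By Lemmas \ref{lem:Q}(2) and \ref{lem:section}, we have $Z(f^{Q_{2k}})=Z(f^{Q_{2n+1}})$. Now put $s=s_k$, so that $2\mu=2n+1$. Lemma \ref{lem:Q}(4) and \eqref{eq:X0} give
\[ (-4)^{-nk}f^{Q_{2n+1}}(h)=2^{-|t|-n(2n+1)}(-2\pi i)^{-|\lambda|}\,H_\lambda\dim[\lambda]_{2n+1}\cdot\rho_t(\Delta)^{-1}|\det\Delta|^{-2\nu}. \]
By Schur orthogonality on $K\times K$, the operator attached to $\rho_t(\Delta)^{-1}|\det\Delta|^{-2\nu}$ is the integral \eqref{eq:HC} times a fixed non-zero operator.

Write $\lambda_j^*=\lambda_j+n-j$. Then $t_i+t_j+2\nu-i-j=\lambda_i^*+\lambda_j^*+1$. The hook length formula and Weyl's dimension formula give
\[ H_\lambda=\frac{\prod_j\lambda_j^*!}{\prod_{i<j}(\lambda_i^*-\lambda_j^*)},\qquad
 \dim[\lambda]_{2n+1}=c_n''\prod_{i<j}(\lambda_i^*-\lambda_j^*)\prod_{i\le j}(\lambda_i^*+\lambda_j^*+1), \]
with $c''_n$ depending only on $n$. All the products over pairs cancel. Up to a non-zero constant independent of $k$, we are left with $(-2\pi i)^{-|\lambda|}\prod_j\lambda_j^*!$. Since $s_k+t_j-j=\lambda_j^*+1$, this equals $(-2\pi i)^{n(n+1)/2}E_\infty(s_k)$. We absorb the constants into $Z_0$.
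\end{proof}

\end{document}
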